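\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Lo}{L^2(\omega)}

\begin{document}
\title[Optimal uncertainty principles and null-controllability]{Optimal uncertainty principles in Gelfand-Shilov spaces and a characterization of null-controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
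We sharpen Martin's uncertainty principle in general Gelfand-Shilov spaces, remove its assumptions on the density, and identify the sequences for which it holds. The new constant has optimal order for sequences of moderate growth. In the classical spaces $S^\mu_\nu$, we obtain matching upper and lower bounds for all the densities $R\jx^\delta$, $0\le\delta\le1$. We then prove that a measurable set is a control set for all evolution equations with a given Gelfand-Shilov smoothing effect if and only if its uncertainty constant satisfies an integral test. In particular, null-controllability can fail in every time at the critical exponent $\delta=(1-\mu)/\nu$, even for self-adjoint operators. This answers a question of Martin.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the exact size of the constants in some uncertainty principles, and what this size says about the control of evolution equations. The model is the Logvinenko-Sereda theorem, in the quantitative form due to Kovrijkine \cite{Kov}. It recovers the $L^2$-norm of a function with bounded spectrum from any set which fills a fixed proportion of every ball of a given radius. For functions which also decay at infinity, the radius may depend on the point.

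\begin{definition}
Let $0<\gamma\le1$ and let $\rho:\rr^d\to(0,+\infty)$ be a measurable function, called a density. A measurable set $\omega\subset\rr^d$ is $\gamma$-thick with respect to $\rho$ if
$$\forall x\in\rr^d,\quad |\omega\cap B(x,\rho(x))|\ge\gamma|B(x,\rho(x))|.$$
It is thick with respect to $\rho$ if this holds for some $\gamma$.
\end{definition}

We write $\|\cdot\|$ for the norm of $L^2(\rr^d)$. Given a positive sequence $\cN=(N_{p,q})_{(p,q)\in\nn^2}$, the general Gelfand-Shilov space $GS_{\cN,\rho}$ consists of the smooth functions such that
\begin{equation}\label{norm}
\|f\|_{\cN,\rho}=\sup_{p\in\nn,\ \beta\in\nn^d}\frac{\|\rho^p\partial^\beta f\|}{N_{p,|\beta|}}<+\infty.
\end{equation}
The main result of \cite{Mar} involves the Bang degree of a sequence $\mathcal M=(M_k)_{k\in\nn}$,
$$n_{t,\mathcal M,K}=\sup\Big\{n\in\nn:\ \sum_{-\log t<k\le n}\frac{M_{k-1}}{M_k}<K\Big\}.$$

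\begin{theorem}[Martin {\cite[Theorem 2.2]{Mar}}]\label{martin}
Assume that $\cN$ is non-decreasing in both indexes and that $\mathcal M=(N_{p,p})_p$ is logarithmically convex and quasi-analytic. Let $\rho$ be a contraction mapping with $\inf\rho>0$, and let $\omega$ be $\gamma$-thick with respect to $\rho$. Then, for $0<\eps\le N_{0,0}^2$,
\begin{equation}\label{UP}
\forall f\in GS_{\cN,\rho},\quad \|f\|^2\le C_\eps\|f\|^2_{\Lo}+\eps\|f\|^2_{\cN,\rho},
\end{equation}
with $C_\eps=K'(2d\,\Gamma_{\mathcal M}(2n)/\gamma)^{4n}$, $n=n_{t_0,\mathcal M,K}$ and $t_0=\sqrt\eps/(KN_{d,d})$. Here $K=K(d,\rho)$, $K'=K'(d,\rho,\gamma)$, and the possibly unbounded function $\Gamma_{\mathcal M}\ge4e^4$ measures the irregularity of $\mathcal M$.
\end{theorem}

Martin applied this result to the classical spaces $S^\mu_\nu$ and to densities $\rho\le R\jx^\delta$, with $\delta\le\delta^*=(1-\mu)/\nu$ \cite[Theorem 2.3]{Mar}. For $\delta<\delta^*$, he deduced the null-controllability from $\omega$ of all evolution equations whose adjoint semigroups are smoothing in $S^\mu_\nu$ \cite[Theorem 2.11]{Mar}. He left the case $\delta=\delta^*$ as an open problem.

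Dicke and Seelmann \cite{DS} later recovered the same constant for $\delta<\delta^*$ under weaker assumptions on $\rho$. For the particular case of Shubin operators, spectral inequalities and further control results are given by Martin \cite{Mar2} and by Alphonse and Seelmann \cite{AS}. The latter work reaches the critical growth up to logarithmic factors for the harmonic oscillator. Constant densities are studied by Jaye and Mitkovski \cite{JM}. The local estimate behind Theorem~\ref{martin} is due to Nazarov, Sodin and Volberg \cite{NSV}, and has recently been extended by Rainer \cite{Rai}. To our knowledge, neither the true order of $C_\eps$ nor the answer to Martin's question was known.

Our first purpose is to replace the Bang degree by a smaller degree, and to prove a matching lower bound. Our second purpose is to show that the passage from uncertainty principles to null-controllability can be reversed. Whenever $C_\eps$ grows too fast for the Lebeau-Robbiano method, we construct a smoothing equation which is not null-controllable in any time.

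The results are stated in Section~\ref{results}. The uncertainty principles are proved in Section~\ref{proofUP} and the control results in Section~\ref{proofcontrol}. The auxiliary estimates are proved in the Appendix (Section~\ref{appendix}), which does not depend on the other proofs.

\section{Statement of the main results}\label{results}

From now on, $\cN$ is a positive sequence, non-decreasing in both indexes. No convexity is assumed. For $0<t\le N_{0,0}$ and $k\ge1$, we set
$$r_t=\inf_{p\ge1}\Big(\frac{N_{p,0}}t\Big)^{1/p}\ge1,\qquad \ell_k(t)=\sup_{q\ge k}\Big(\frac t{N_{0,q}}\Big)^{1/q}\le1,$$
and for $1\le r\le r_t$ and $n\ge k$,
$$\ell_{k,n}(t,r)=\max\Big(\ell_k(t),\ \sup_{p\ge0,\ k\le q\le n}\Big(\frac{tr^p}{N_{p,q}}\Big)^{1/q}\Big)\le1.$$
Given $K>0$, we define two degrees with values in $\nn\cup\{+\infty\}$:
\begin{align*}
\mathfrak n_0(t,K)&=\sup\Big\{n\in\nn:\ \sum_{k=1}^n\ell_k(t)<Kr_t\Big\},\\
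\mathfrak n(t,K)&=\sup\Big\{n\in\nn:\ \exists r\in[1,r_t],\ \sum_{k=1}^n\ell_{k,n}(t,r)<Kr\Big\}\le\mathfrak n_0(t,K).
\end{align*}
We denote by $\|f\|^0_{\cN,\rho}\le\|f\|_{\cN,\rho}$ the supremum in \eqref{norm} restricted to the pairs with $p=0$ or $\beta=0$.

\subsection{Some optimal uncertainty principles}
\subsubsection{General Gelfand-Shilov spaces}

\begin{theorem}\label{general}
Let $\rho$ be any density, let $\omega$ be $\gamma$-thick with respect to $\rho$, and let $0<\eps\le N_{0,0}^2$. The estimate \eqref{UP} holds with
$$C_\eps=K\Big(\frac{200d}\gamma\Big)^{2n+1}$$
in each of the following cases, provided that $n$ is finite:
\begin{itemize}
\item[(i)] $n=\mathfrak n_0(\sqrt\eps,K)$, for a suitable $K=K(d)$. Here $\|f\|_{\cN,\rho}$ may be replaced by $\|f\|^0_{\cN,\rho}$, and the estimate holds for all smooth $f$.
\item[(ii)] $n=\mathfrak n(\sqrt\eps,K)$, for a suitable $K=K(d,\theta)$, if $\rho$ is $(1-\theta)$-Lipschitz with $0<\theta\le1$.
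\end{itemize}
\end{theorem}

This statement contains Theorem~\ref{martin}, without the factor $\Gamma_{\mathcal M}$. Indeed, if $M_k=N_{k,k}$ is logarithmically convex, then $M_k/M_0\le(M_k/M_{k-1})^k$. Taking $p=q=k>\log(M_0/t)$, we get $\ell_{k,n}(t,r)\ge rM_{k-1}/(eM_k)$, so that
$$\mathfrak n(t,K)\le n_{t/M_0,\mathcal M,eK}.$$
The Bang degree grows at least like $\log(1/t)$, whereas $\mathfrak n(t,K)$ can be much smaller. The next result shows that the new degree is the right one for sequences of moderate growth:
\begin{equation}\label{MG}
\exists H\ge1,\ \forall p,q\in\nn,\quad N_{2p,0}N_{0,2q}\le H^{2(p+q)}N_{p,q}^2.
\end{equation}
For instance, $N_{p,q}=A^{p+q}p!^\nu q!^\mu$ satisfies \eqref{MG} with $H=2^{\max(\mu,\nu)}$.

\begin{theorem}\label{optimal}
Assume \eqref{MG}. There exists $K=K(d,H)$ with the following property. For all $0<\gamma\le\frac12$ and $0<\eps\le N_{0,0}^2/K^2$, there are a constant density $\rho$ and a set $\omega$, $\gamma$-thick with respect to $\rho$, such that \eqref{UP} implies
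$$C_\eps\ge K^{-1}\gamma^{-4n}\quad\text{for every integer }1\le n\le\mathfrak n_0(K\sqrt\eps,1/K).$$
For the estimate with $\|f\|^0_{\cN,\rho}$, this holds without \eqref{MG}, with $K=K(d)$.
\end{theorem}

We do not determine the order of the best constant for the norm $\|\cdot\|_{\cN,\rho}$ when \eqref{MG} fails. The existence of a constant is however settled for all sequences. It depends on the quasi-analyticity of $(N_{0,q})_q$ rather than on that of the diagonal.

\begin{corollary}\label{qualitative}
A finite constant $C_\eps$ exists in \eqref{UP} for every $\eps>0$, every density and every set thick with respect to it, if and only if
$$\sum_{k\ge1}\sup_{q\ge k}N_{0,q}^{-1/q}=+\infty.$$
\end{corollary}

\subsubsection{Classical Gelfand-Shilov spaces}
We fix $0<\mu\le1$ and $\nu>0$ with $\mu+\nu\ge1$. For $A\ge1$, let
$$[f]_A=\sup_{p\in\nn,\ \beta\in\nn^d}\frac{\|\jx^p\partial^\beta f\|}{A^{p+|\beta|}\,p!^\nu\,|\beta|!^\mu}.$$
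We denote by $C_{\eps,A}(\omega)$ the least constant $C\ge0$ such that
$$\forall f\in\mathscr S(\rr^d),\quad \|f\|^2\le C\|f\|^2_{\Lo}+\eps[f]_A^2,$$
or $+\infty$ if there is none. We write $\eps=e^{-L}$, with $L\ge1$, and define $\Psi(r)=\Psi_{A,L}(r)$ by
$$\int_L^{L+\Psi(r)}\frac{ds}{s^\mu}=Ar.$$
If $\mu<1$, then $\Psi(r)$ is comparable to $ArL^\mu+(Ar)^{1/(1-\mu)}$, with constants depending only on $\mu$. If $\mu=1$, then $\Psi(r)=L(e^{Ar}-1)$.

\begin{theorem}\label{classical}
There exists $K=K(d,\mu,\nu)\ge1$ such that the following holds for every measurable set $\omega$.
\begin{itemize}
\item[(i)] Let $ArL^\mu\ge1$. Assume that each point of $B(0,KAL^\nu)$ is the center of a ball $B$ of radius at most $r$ with $|\omega\cap B|\ge\gamma|B|$. Then
$$C_{\eps,A}(\omega)\le K(200d/\gamma)^{2\Psi(Kr)+1}.$$
\item[(ii)] Let $A,L\ge K$ and $\Psi(r/K)\ge1$. Assume that $B(0,AL^\nu/K)\setminus\omega$ contains a ball of radius $r$. Then
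$$C_{\eps,A}(\omega)\ge K^{-1}e^{\Psi(r/K)}.$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{power}
Let $0\le\delta\le1$, $R>0$ and $Z=A^{1+\delta}L^{\delta\nu}$. If $\omega$ is $\gamma$-thick with respect to a density $\rho\le R\jx^\delta$, there exists $K=K(d,\mu,\nu,R,\gamma)$ such that for all $A,L\ge1$,
$$\log C_{\eps,A}(\omega)\le\begin{cases}K\big(ZL^\mu+Z^{1/(1-\mu)}\big)&\text{if }\mu<1,\\ KLe^{KZ}&\text{if }\mu=1.\end{cases}$$
Conversely, there are a set $\omega$, thick with respect to $R\jx^\delta$, and a constant $K$ such that the reverse inequalities, with $1/K$ in place of $K$, hold for all $A,L\ge K$.
\end{corollary}

Let $s=\mu+\delta\nu$ and $\mu<1$. The bounds on $\log C_{\eps,A}$ compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
 & previous upper bound & exact order\\ \hline
$s<1$ & $L+A^{2/(1-s)}$ \ \cite{Mar,DS} & $A^{1+\delta}L^s+(A^{1+\delta}L^{\delta\nu})^{1/(1-\mu)}$\\
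$s=1$ & $(L+\log A)e^{KA^2}$ \ \cite{Mar} & $A^{(1+\delta)/(1-\mu)}L$\\
$s>1$ & not covered & $(A^{1+\delta}L^{\delta\nu})^{1/(1-\mu)}$
\end{tabular}
\end{center}

\subsection{Applications to the null-controllability of evolution equations}
Let $-P$ generate a strongly continuous contraction semigroup on $L^2(\rr^d)$. The equation
$$(\partial_t+P)f=u\un_\omega,\qquad f|_{t=0}=f_0,$$
is \emph{null-controllable from $\omega$ in time $T$} if each $f_0\in L^2(\rr^d)$ is driven to $f(T)=0$ by some $u\in L^2((0,T)\times\rr^d)$. By duality \cite[Theorem 2.44]{Cor}, this holds exactly when $S(t)=e^{-tP^*}$ is \emph{observable from $\omega$ in time $T$}, that is,
$$\exists C_T>0,\ \forall g\in L^2(\rr^d),\quad\|S(T)g\|^2\le C_T\int_0^T\|S(t)g\|^2_{\Lo}\,dt.$$

\begin{definition}
For $\kappa\ge1$, the class $\mathscr C_\kappa$ consists of the strongly continuous contraction semigroups on $L^2(\rr^d)$ for which there exist $C\ge1$ and $r_2\ge0$ such that
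\begin{equation}\label{smoothing}
\|x^\alpha\partial^\beta S(t)g\|\le\frac{C^{1+|\alpha|+|\beta|}}{t^{\kappa(\nu|\alpha|+\mu|\beta|)+r_2}}\,\alpha!^\nu\beta!^\mu\|g\|
\end{equation}
for all $0<t\le1$, $\alpha,\beta\in\nn^d$ and $g\in L^2(\rr^d)$.
\end{definition}

In \cite[Theorem 2.11]{Mar}, the power of $t$ is $r_1(|\alpha|+|\beta|)+r_2$ for some $r_1>0$. The semigroups considered there are therefore exactly those of $\bigcup_{\kappa\ge1}\mathscr C_\kappa$. Fractional Shubin operators give examples in $\mathscr C_1$, for suitable $\mu$ and $\nu$ \cite[Section 2.1]{Alp}. Below, $A_0=A_0(d,\mu,\nu)$ is the constant of Lemma~\ref{window}.

\begin{theorem}\label{control}
Let $\omega\subset\rr^d$ be measurable, $\kappa\ge1$ and $A\ge A_0$. Set
$$h(L)=\log\max\big(1,C_{e^{-L},A}(\omega)\big)\in[0,+\infty].$$
The following assertions are equivalent:
\begin{itemize}
\item[(a)] each semigroup in $\mathscr C_\kappa$ is observable from $\omega$ in every time $T>0$;
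\item[(b)] each semigroup in $\mathscr C_\kappa$ is observable from $\omega$ in some time $T>0$;
\item[(c)] $\displaystyle\int_1^{+\infty}\Big(\frac{h(L)}L\Big)^{1/\kappa}\frac{dL}L<+\infty$.
\end{itemize}
Moreover, if $\liminf_{L\to+\infty}h(L)/L>0$, then $\mathscr C_1$ contains a self-adjoint semigroup which is not observable from $\omega$ in any time.
\end{theorem}

Together with Theorem~\ref{classical}, this gives the exact admissible growth of the density.

\begin{corollary}\label{dini}
Let $\mu<1$, $\delta^*=(1-\mu)/\nu$, $\kappa\ge1$, and let $\varrho:[0,+\infty)\to(0,+\infty)$ be non-decreasing. Assertion \textup{(a)} holds for all the sets thick with respect to $\varrho(|x|)$ if and only if
\begin{equation}\label{test}
\int_1^{+\infty}\Big(\frac{\varrho(s)}{s^{\delta^*}}\Big)^{1/\kappa}\frac{ds}s<+\infty.
\end{equation}
For every $R>0$, there are a set $\omega$, thick with respect to $R\jx^{\delta^*}$, and a self-adjoint semigroup in $\mathscr C_1$ which is not observable from $\omega$ in any time.
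\end{corollary}

The density $R\jx^{\delta^*}$ is a contraction mapping for $R<1$, so the problem left open in \cite{Mar} has a negative answer. On the positive side, \cite[Theorem 2.11]{Mar} extends for instance to densities growing like $|x|^{\delta^*}e^{-\sqrt{\log|x|}}$. The necessity statements concern the whole class $\mathscr C_\kappa$: a particular semigroup may be observable from sparser sets.

The thickness ratio may also decay. If $\rho\le R\jx^\delta$ and $\gamma$ is replaced by $\gamma^{\jx^a}$, with $a,\delta\ge0$ and $a+\delta<\delta^*$, then Theorem~\ref{classical} gives $h(L)=O(L^{\mu+(a+\delta)\nu})$, and (c) holds for every $\kappa$. Observability from such sets was known for Shubin operators \cite{AS}. For general semigroups, even a polynomial decay was beyond the method of \cite[Remark 2.6]{DS}.

\section{Proof of the uncertainty principles}\label{proofUP}

An expression $a_q^{-q}$ is understood as $1$ when $q=0$. We fix $R_d\ge1$ so large that disjoint cubes of side $2\pi$, parallel to the axes, fill two thirds of a ball of radius $R_d$. Thus, if $E\subset\rr$ is $2\pi$-periodic and fills a proportion $\sigma$ of a period, then $E\times\rr^{d-1}$ is $\frac23\sigma$-thick with respect to the constant $R_d$.

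\subsection{Proof of Theorem~\ref{general}}
We use Kovrijkine's good and bad balls \cite{Kov}, with a Besicovitch covering as in \cite{DS}. The gain over \cite{Mar,DS} comes from interpolating the derivatives on the whole space before localizing.

\begin{proposition}\label{core}
There exists $K_2=K_2(d)$ with the following property. Let $r>0$, let $(\ell_k)_{k\ge1}$ be non-increasing in $(0,r]$, and let $f$ satisfy $\|f\|=1$ and $\|\partial^\beta f\|\le\ell_{|\beta|}^{-|\beta|}$ for all $\beta$. Let $F$ be a measurable set with $\|f\|^2_{L^2(F)}\ge\frac34$, each point of which is the center of a ball $B$ of radius at most $3r$ with $|\omega\cap B|\ge\gamma|B|$. If $\ell_1+\dots+\ell_{n+1}\ge K_2r$, then
$$1\le K_2(200d/\gamma)^{2n+1}\|f\|^2_{\Lo}.$$
\end{proposition}

\begin{proof}
\emph{Step 1. Bad and good balls.} The radii are bounded, so the Besicovitch theorem \cite[Section 1.5.2]{EG} gives a countable family $B_i=B(x_i,\rho_i)$ of these balls which covers almost all of $F$, with overlap at most $K_B=K_B(d)$. Let $C_d^2=4K_B(4/3)^{d+1}$. We call $B_i$ good if
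\begin{equation}\label{good}
\forall\beta\in\nn^d,\quad\|\partial^\beta f\|_{L^2(B_i)}\le C_d2^{|\beta|}\|\partial^\beta f\|\,\|f\|_{L^2(B_i)},
\end{equation}
and bad otherwise. For a given $\beta$, the sum of $\|f\|^2_{L^2(B_i)}$ over the balls violating this inequality is at most $K_BC_d^{-2}4^{-|\beta|}$. Its sum over all bad balls is thus at most $\frac14$, and its sum over the good balls is at least $\frac12$.

\emph{Step 2. Estimates on good balls.} Let $B_i$ be good, with $\|f\|_{L^2(B_i)}\ne0$, and set
$$\phi(y)=\rho_i^{d/2}f(x_i+\rho_iy)/\|f\|_{L^2(B_i)}.$$
For $q\ge1$ and $|\beta|\le q$, we have
$$\|\partial^\beta\phi\|_{L^2(B(0,1))}\le C_d(6r/\ell_q)^q\le\sigma_q^{-q},\qquad\sigma_q=\frac{\ell_q}{6C_dr}\le1.$$
If $K_2\ge6C_dK_1$, Lemma~\ref{remezball} applies with $N=n+1$ and gives
$$\|f\|^2_{L^2(B_i)}\le(200d/\gamma)^{2n+1}\|f\|^2_{L^2(\omega\cap B_i)}.$$

\emph{Step 3. Recovery of the norm.} We sum over the good balls and take $K_2\ge2K_B$.
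\end{proof}

We now prove the theorem. Let $t=\sqrt\eps$. We may assume that $\|f\|=1$ and that the norm in the error term is at most $1/t$. Choose $p\ge1$ with $(N_{p,0}/t)^{1/p}\le\frac32r_t$, and let $F=\{\rho\le3r_t\}$. Then
$$\|f\|_{L^2(\rr^d\setminus F)}\le(3r_t)^{-p}N_{p,0}/t\le\tfrac12.$$
By \eqref{holder}, $\|\partial^\beta f\|\le\ell_{|\beta|}(t)^{-|\beta|}$. Proposition~\ref{core} with $r=r_t$ proves (i).

For (ii), we cover $F$ as in Step 1, with $\rho_i=\rho(x_i)$. We now call $B_i$ good if
$$\forall p\in\nn,\ \forall\beta\in\nn^d,\quad\|\rho^p\partial^\beta f\|_{L^2(B_i)}\le C_d2^{p+|\beta|}\|\rho^p\partial^\beta f\|\,\|f\|_{L^2(B_i)}.$$
Since $\sum_{p,\beta}4^{-p-|\beta|}=(4/3)^{d+1}$, the conclusion of Step 1 is unchanged. On a good ball, set $r=\max(1,\theta\rho_i/3)\in[1,r_t]$. For $q\ge1$, $|\beta|\le q$ and $p\in\nn$, the function $\phi$ of Step 2 satisfies
$$\|\partial^\beta\phi\|_{L^2(B(0,1))}\le C_d\Big(\frac{6r}\theta\Big)^q\min\Big(\ell_q(t)^{-q},\ \frac{N_{p,q}}{tr^p}\Big).$$
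The first bound comes from \eqref{good}. If $r>1$, the second one holds because $\rho\ge\theta\rho_i=3r$ on $B_i$. If $r=1$, it follows from \eqref{good} and $N_{0,q}\le N_{p,q}$. We can therefore take $\sigma_q=\theta\,\ell_{q,q}(t,r)/(6C_dr)\le1$ in Lemma~\ref{remezball}. For $n=\mathfrak n(t,K)$,
$$\sum_{k=1}^{n+1}\max_{k\le q\le n+1}\sigma_q=\frac\theta{6C_dr}\sum_{k=1}^{n+1}\ell_{k,n+1}(t,r)\ge\frac{\theta K}{6C_d}\ge K_1$$
if $K$ is large. Steps 2 and 3 then end as before.\qed

\subsection{Proof of Theorem~\ref{optimal} and Corollary~\ref{qualitative}}
Let $c_d$ and $\omega_\gamma$ be as in Lemma~\ref{bump}. We set
$$t=K\sqrt\eps,\qquad\rho\equiv r_t/H,\qquad s=\rho/R_d,\qquad\omega=s\,\omega_\gamma,\qquad a_k=H\ell_k(t)/s.$$
The set $\omega$ is $\gamma$-thick with respect to $\rho$. If $1\le n\le\mathfrak n_0(t,1/K)$, then $a_1+\dots+a_n\le H^2R_d/K\le c_d$ for $K$ large. Let $\psi$ be given by Lemma~\ref{bump}, and let $f(x)=s^{-d/2}\psi(x/s)$. For $|\beta|=q$ and $p\in\nn$, the definitions of $\ell_q(t)$ and $r_t$ give
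$$\|\partial^\beta f\|\le(H\ell_q(t))^{-q}\le H^{-q}(N_{0,2q}/t)^{1/2},\qquad\rho^p\le H^{-p}(N_{2p,0}/t)^{1/2}.$$
By \eqref{MG}, $\|f\|_{\cN,\rho}\le1/t$. Thus \eqref{UP} implies $c_d^2\le C_\eps\gamma^{4n}+K^{-2}$, which is the desired bound for $K$ large. Without \eqref{MG}, we take $H=1$. Then $\|\partial^\beta f\|\le N_{0,q}/t$ and $\|\rho^pf\|\le N_{p,0}/t$, so that $\|f\|^0_{\cN,\rho}\le1/t$, and we conclude in the same way.

The series in Corollary~\ref{qualitative} is $\sum\ell_k(1)$, and $\ell_k(t)/\ell_k(1)$ lies between $1$ and $t$. If it diverges, $\mathfrak n_0$ is always finite and Theorem~\ref{general} applies. If it converges, then $N_{0,q}^{-1/q}\to0$, so each $\ell_k(t)$ tends to $0$ with $t$. By dominated convergence, $R_d\sum_k\ell_k(t)\le c_d$ for some small $t$. We repeat the construction with $\rho\equiv1$, $H=1$, $\gamma=\frac12$ and $\eps=t^2/K^2$. It applies to every $n$, and $\|f\|_{\cN,\rho}\le1/t$ since $N_{0,q}\le N_{p,q}$. No finite $C_\eps$ exists.\qed

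\subsection{Proof of Theorem~\ref{classical} and Corollary~\ref{power}}
(i) We may assume that $\|f\|=1$ and $[f]_A\le e^{L}$. By Lemma~\ref{bernstein}, the assumptions of Proposition~\ref{core} on $f$ and $F$ hold with
$$\ell_k=\frac1{eA(k+L)^\mu}\le r,\qquad F=B(0,KAL^\nu),\qquad K\ge2^{1+\nu}e.$$
For $n=\lfloor\Psi(Kr)\rfloor$, we have
$$\sum_{k=1}^{n+1}\ell_k\ge\frac1{2eA}\int_L^{L+n+1}\frac{ds}{s^\mu}\ge\frac{Kr}{2e}.$$
It suffices to take $K\ge2eK_2$.

(ii) Let $B(x_0,r)$ be the given ball, $b=A/A_0$ and $\lambda=L/(4A_0)$. For $K$ large, we have $b,\lambda\ge1$ and $B(x_0,r)\subset B(0,b\lambda^\nu)$. Let $n=\lfloor\Psi(r/K)\rfloor\ge1$ and $a_k=1/(rb(k+\lambda)^\mu)$. Then
$$\sum_{k=1}^na_k\le\frac{4A_0^2}{Ar}\int_L^{L+n}\frac{ds}{s^\mu}\le\frac{4A_0^2}K\le c_d.$$
With $\chi_\lambda$ and $\psi$ from Lemmas~\ref{window} and~\ref{bump}, set $f(x)=\chi_\lambda(x/b)\,r^{-d/2}\psi((x-x_0)/r)$. These lemmas give
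$$\|f\|\ge c_d/2,\qquad\|f\|_{\Lo}\le e^{-n},\qquad[f]_A\le e^{L/4}.$$
Hence $c_d^2/4\le C_{\eps,A}(\omega)e^{-2n}+e^{-L/2}$. Since $2n\ge\Psi(r/K)$ and $L\ge K$, this proves (ii).

The upper bounds in Corollary~\ref{power} follow from (i) with $r=C(AL^\nu)^\delta$ and $C$ large. For the lower bounds, we take the set given by Lemma~\ref{holes} for $\varrho(s)=R\langle s\rangle^\delta$. As $\delta\le1$, (ii) applies to this set with $r=c(AL^\nu)^\delta$, for a small $c>0$ and all large $A$ and $L$.\qed

\section{Proof of Theorem~\ref{control} and Corollary~\ref{dini}}\label{proofcontrol}

The function $h$ is non-decreasing, so (c) is equivalent to $\sum_k(2^{-k}h(2^k))^{1/\kappa}<+\infty$. Clearly (a) implies (b). Below, $C$ and $c$ denote large and small positive constants, which may change from line to line.

\subsection{The integral test implies observability}
Assume (c). We use Miller's telescoping form \cite{Mil} of the Lebeau-Robbiano method, as in \cite{Mar}. A logarithmic refinement of this method is due to Duyckaerts and Miller \cite{DM}.

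Let $S\in\mathscr C_\kappa$, $\|g\|=1$, $0<t\le1$, $\lambda\ge1$ and $u=S(t)g$. By \eqref{smoothing},
$$\||x|^pu\|\le Ct^{-r_2}(Cp/t^\kappa)^{\nu p},\qquad\||\xi|^p\widehat u\|\le Ct^{-r_2}(Cp/t^\kappa)^{\mu p}.$$
We take $p=\lfloor t^\kappa\lambda/(eC)\rfloor$. The norms of $u$ on $\{|x|\ge\lambda^\nu\}$ and of $\widehat u$ on $\{|\xi|\ge\lambda^\mu\}$ are then at most $Ct^{-r_2}e^{-ct^\kappa\lambda}$. Define $v$ by $\widehat v=\un_{\{|\xi|\le\lambda^\mu\}}\widehat u$, and let $f=\chi_\lambda v$. Lemma~\ref{window} gives
$$[f]_A\le e^{A_0\lambda},\qquad\|u-f\|\le\|(1-\chi_\lambda)u\|+\|u-v\|\le Ct^{-r_2}e^{-ct^\kappa\lambda}.$$
Applying the definition of $h$ to $f$, with $L=(2A_0+2)\lambda$, we obtain
$$\|u\|^2\le Ce^{h(L)}\big(\|u\|^2_{\Lo}+t^{-2r_2}e^{-ct^\kappa\lambda}\big).$$
Let $1/\lambda\le\tau\le1$. We average over $t\in[\tau/2,\tau]$ and use that $S$ is a contraction semigroup. With $G(\lambda)=h((2A_0+2)\lambda)+C\log(2\lambda)\ge1$ and some $0<c\le1$, we get for all $g$
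\begin{equation}\label{step}
e^{-G(\lambda)}\|S(\tau)g\|^2\le\int_0^\tau\|S(t)g\|^2_{\Lo}dt+e^{-c\tau^\kappa\lambda}\|g\|^2.
\end{equation}
Set $\tau_k=(G(2^{k+1})/(c2^k))^{1/\kappa}\ge2^{-k}$. By (c), $T_k=\sum_{j\ge k}\tau_j$ is finite and tends to $0$. Given $T>0$, choose $k_0$ with $T_{k_0}\le\min(1,T)$. For $k\ge k_0$, \eqref{step} applied to $S(T_{k+1})g$ reads
$$e^{-G(2^k)}\|S(T_k)g\|^2-e^{-G(2^{k+1})}\|S(T_{k+1})g\|^2\le\int_{T_{k+1}}^{T_k}\|S(t)g\|^2_{\Lo}dt.$$
We sum over $k\ge k_0$. Since $G(2^k)\to+\infty$, this proves (a) with $C_T=e^{G(2^{k_0})}$.

\subsection{Orthonormal sequences which are small on the control set}
If $h(L)>M\ge0$, the definition of $h$ provides a function such that
\begin{equation}\label{witness}
\|f\|=1,\qquad[f]_A^2\le e^L,\qquad\|f\|^2_{\Lo}\le e^{-M}.
\end{equation}
The next lemma turns such functions into an orthonormal sequence on which a semigroup can be prescribed.

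\begin{lemma}\label{ortho}
There exists $C_1=C_1(d,\mu,\nu,A)>0$ with the following property. For $m\ge1$, let $L_m\ge2m$, $\|f_m\|=1$ and $[f_m]_A^2\le e^{L_m}$. Then there is an orthonormal sequence $(\phi_m)_{m\ge1}$, with closed span $\mathcal H$, such that
$$\|\phi_m\|_{\Lo}\le e^{C_1m}\|f_m\|_{\Lo}.$$
Moreover, let $S$ be a strongly continuous contraction semigroup on $\mathcal H$ such that, for some $C,c>0$,
\begin{equation}\label{coef}
\forall g\in\mathcal H,\ \forall m\ge1,\ \forall\,0<t\le1,\quad|\langle S(t)g,\phi_m\rangle|\le Ct^{-C}e^{-ct^\kappa L_m}\|g\|.
\end{equation}
Then the direct sum of $S$ with a suitable self-adjoint semigroup on $\mathcal H^\perp$ belongs to $\mathscr C_\kappa$.
\end{lemma}

\begin{proof}
\emph{Step 1. Multiplication by trigonometric polynomials.} Let $\xi=L_m^\mu/(2m)$. Let $Q$ be a polynomial of degree less than $2m$ with $\max_{|z|=1}|Q|=1$, and set $\widetilde Q(x)=Q(e^{i\xi x_1})$. On the unit circle, $|z-a|\le2\max(1,|a|)$, and the mean of $\log|z-a|$ is $\log\max(1,|a|)$. By factoring $Q$, we see that the mean of $\log|Q|$ is at least $-2m\log2$. Hence $|Q|\ge16^{-m}$ on at least half of the circle. The set $E=\{|\widetilde Q|\ge16^{-m}\}$ is therefore $\frac13$-thick with respect to $r=R_d/\xi$.

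We apply Theorem~\ref{classical}(i) to $E$, with $L=2L_m$. We have $1\le ArL^\mu\le Cm$. Since $\mu\le1$,
$$L\log\Big(1+\frac{\Psi(Kr)}L\Big)\le\int_L^{L+\Psi(Kr)}\Big(\frac Ls\Big)^\mu ds\le Cm.$$
As $m\le L$, this gives $\Psi(Kr)\le e^Cm$. Since $e^{-L}[f_m]_A^2\le\frac12$, we obtain $\|f_m\|_{L^2(E)}\ge e^{-Cm}$, and thus
$$\|\widetilde Qf_m\|\ge e^{-C_1m}.$$
On the other hand, Bernstein's inequality gives $|\partial_1^k\widetilde Q|\le L_m^{\mu k}\le e^{L_m}k!^\mu$. By the Leibniz formula, $[\widetilde Qf_m]_{A+1}\le e^{2L_m}$. The multiples of the functions $\widetilde Qf_m$ therefore form a space $V_m$ of dimension $2m$, whose unit vectors satisfy
$$\|\phi\|_{\Lo}\le e^{C_1m}\|f_m\|_{\Lo},\qquad[\phi]_{A+1}\le e^{(C_1+2)L_m}.$$

\emph{Step 2. Construction of a basis.} By Lemma~\ref{window}, there is a dense sequence $(u_k)_{k\ge1}$ in $L^2(\rr^d)$ with $[u_k]_A<+\infty$. We choose inductively a unit vector $\phi_m\in V_m$ orthogonal to the $2m-1$ vectors $\phi_1,\dots,\phi_{m-1},u_1,\dots,u_m$. The projection of $u_k$ on $\mathcal H^\perp$ is then the finite sum $u_k-\sum_{m<k}\langle u_k,\phi_m\rangle\phi_m$. These projections are dense in $\mathcal H^\perp$. The Gram-Schmidt process gives an orthonormal basis $(\psi_k)$ of $\mathcal H^\perp$, possibly finite or empty, with $[\psi_k]_{A+1}<+\infty$. We extend $S$ by
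$$S(t)\psi_k=e^{-tL'_k}\psi_k,\qquad L'_k=\max(k,\log[\psi_k]_{A+1}).$$

\emph{Step 3. Smoothing estimates.} Let $(\phi,L)$ be one of the pairs $(\phi_m,L_m)$ or $(\psi_m,L'_m)$. Then $L\ge m$, $[\phi]_{A+1}\le e^{CL}$, and the bound \eqref{coef} holds for this pair. Lemma~\ref{bernstein} and the inequality $(k+L)^k\le k!\,s^{-k}e^{s(k+L)}$, with $s$ a small multiple of $t^\kappa$, give for $|\beta|=k$
$$\|\jx^k\phi\|\le(Ct^{-\kappa\nu})^kk!^\nu e^{ct^\kappa L/2},\qquad\|\partial^\beta\phi\|\le(Ct^{-\kappa\mu})^kk!^\mu e^{ct^\kappa L/2},$$
where $c$ is the constant in \eqref{coef}. We expand $S(t)g$ in the basis, and use $\sum_me^{-ct^\kappa m/2}\le Ct^{-\kappa}$ and $|\alpha|!\le d^{|\alpha|}\alpha!$. This proves \eqref{smoothing} when $\alpha=0$ or $\beta=0$. The general case follows from Lemma~\ref{mixed}.
\end{proof}

\subsection{Necessity of the integral test}
Assume that (c) fails. We construct a semigroup in $\mathscr C_\kappa$ which is not observable in any time. It is a damped discrete transport from high to low indexes. The failure of (c) will mean that coming down from infinity takes an infinite time.

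\emph{Step 1. Choice of the scales.} Let $h_k=\min(h(2^k),2^k)$ and $\eta_k=2^{-k}h_k\le1$, so that $\sum\eta_k^{1/\kappa}=+\infty$. Let $\cK$ be the set of the integers $k$ such that $\eta_k>0$ and $2^{k/2}\eta_k\ge2^{j/2}\eta_j$ for all $j<k$. If $k$ is the last element of $\cK$ not exceeding $j$, then $\eta_j\le2^{(k-j)/2}\eta_k$. The series therefore still diverges along $\cK$. Moreover, $h_j\le2^{(j-k)/2}h_k$ for $j<k$ and $k\in\cK$. From now on, $j$ and $k$ range over $\cK$, and we have $\sum_{j\le k}h_j\le4h_k$. We set
$$\vartheta=\frac1{2400(C_1+1)},\qquad q_k=\lfloor\vartheta h_k\rfloor,\qquad n_k=\lfloor\vartheta2^k\eta_k^{1/\kappa}\rfloor,\qquad\tau_k=2^{-k}n_k.$$
After removing finitely many elements from $\cK$, we have $\vartheta h_k\ge1$, and hence
\begin{equation}\label{scales}
\begin{gathered}
1\le q_k\le n_k\le\vartheta2^k,\qquad q_k\ge c2^{k/2},\qquad\sum_{j\le k}q_j\le8q_k,\\
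2^k\tau_k^\kappa\le2q_k,\qquad\sum_k\tau_k=+\infty.
\end{gathered}
\end{equation}
We split the positive integers into consecutive intervals $I_k$, $k\in\cK$, each made of $100$ groups of $n_k$ consecutive integers. Note that $\#I_k\le2^k$. For $i\in I_k$, let
$$v_i=2^k,\qquad a_i=\frac{q_k}{800n_k},\qquad w_i=e^{a_1+\dots+a_{i-1}}.$$
By \eqref{scales}, $w_i\le e^{q_k}$ on $I_k$, and $w_i\to+\infty$.

\emph{Step 2. A semigroup on $\ell^2$.} The system
\begin{equation}\label{ode}
z_i'=v_i(e^{-a_i}z_{i+1}-z_i),\qquad i\ge1,
\end{equation}
preserves the sequences supported in any given interval $[1,N]$. For such solutions,
$$\frac d{dt}\sum_i|z_i|^2\le\sum_iv_i(|z_{i+1}|^2-|z_i|^2)\le0,$$
because $(v_i)$ is non-decreasing. By density, \eqref{ode} defines a strongly continuous contraction semigroup $\Sigma$ on $\ell^2$. We claim that, for a small $c=c(\kappa)$,
\begin{equation}\label{decay}
\forall i\in I_k,\ \forall\,0<t\le1,\quad|z_i(t)|\le e^{-ct^\kappa2^k/2}\|z(0)\|_{\ell^2}.
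\end{equation}
We may assume that $z(0)$ has finite support and norm $1$. Fix $i\in I_k$ and $t$. Let $\sigma=ct^{\kappa-1}2^k$, with $c\le\frac12$, and set
$$y_l=\exp\sum_{l'\ge l}\Big(\frac{2\sigma}{v_{l'}}-a_{l'}\Big)_+\ge1,\qquad l\ge i.$$
By \eqref{scales},
$$\log y_i\le\sum_{j\ge k}\Big(200\sigma\tau_j-\frac{2^j\tau_j^\kappa}{16}\Big)_+.$$
The term of index $j$ vanishes unless $\tau_j^{\kappa-1}<3200c\,t^{\kappa-1}2^{k-j}$. Take $c$ small. If $\kappa=1$, there is no such $j$. If $\kappa>1$, the corresponding $\tau_j$ are bounded by a geometric series of sum at most $t/400$. In both cases, $y_i\le e^{\sigma t/2}$.

Since $\sigma/v_l\le\frac12$, we have $e^{-a_l}y_{l+1}\le e^{-2\sigma/v_l}y_l\le(1-\sigma/v_l)y_l$. If $|z_{l+1}(s)|\le y_{l+1}e^{-\sigma s}$ for all $s\ge0$, Duhamel's formula therefore gives
$$|z_l(s)|\le e^{-v_ls}+y_l(e^{-\sigma s}-e^{-v_ls})\le y_le^{-\sigma s}.$$
A downward induction on $l$ proves \eqref{decay}.

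\emph{Step 3. Solutions which stay close to small subspaces.} Let $b\in\cK$, $N=\max I_b$ and $\Theta_b=\sum_{k\le b}\tau_k$. We use independent random variables to write down a solution. Let $Z_l$ be exponential with mean $1/v_l$, and set $X_i=Z_i+\dots+Z_N$ and $X_{N+1}=0$. For each $k\le b$, take $q_k$ variables uniformly distributed on $[0,50\tau_k/q_k]$. Let $Y\in[0,50\Theta_b]$ be the sum of all these uniform variables. We define
$$p_i(t)=\mathbb P(X_i-Y>t)\in[0,1],\qquad i\le N+1,\ t\in\rr.$$
For $i\le N$, we have $p_i(t)=\int_0^{+\infty}v_ie^{-v_is}p_{i+1}(t-s)\,ds$, so that $p_i'=v_i(p_{i+1}-p_i)$. Also, $p_{N+1}=0$ for $t\ge0$. The sequence $z^b$ given by $z_i^b=w_ip_i$ for $i\le N$, and by $0$ for $i>N$, thus solves \eqref{ode} for $t\ge0$.

The variable $X_i$ has mean $100\Theta_b-\sum_{l<i}v_l^{-1}$ and variance at most $\sum_k2^k4^{-k}\le2$. Since $\Theta_b\to+\infty$, Chebyshev's inequality shows that $p_i(T)\to1$ as $b\to+\infty$, for fixed $i$ and $T$. As $w_i\to+\infty$, it follows that
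\begin{equation}\label{large}
\forall T>0,\quad\lim_{b\to+\infty}\|z^b(T)\|_{\ell^2}=+\infty.
\end{equation}

Let $W_k\subset\cc^{I_k}$ be the space of the sequences $(w_iQ(i))_{i\in I_k}$, where $Q$ is a polynomial of degree less than $q_k$ on each of the $100$ groups. Its dimension is $100q_k$. We claim that, for all $b$, $k$ and $t>0$,
\begin{equation}\label{close}
\big\|z^b(t)|_{I_k}\big\|_{\ell^2}\le2^{k/2}e^{q_k},\qquad\operatorname{dist}\big(z^b(t)|_{I_k},W_k\big)\le2^{k/2}e^{-q_k}.
\end{equation}
The first bound is immediate. For the second one, let $k\le b$ and $q=q_k$. The derivative of the uniform density on $[0,a]$ is a measure of total variation $2/a$. Hence $|p_i^{(q)}|\le(q/(25\tau_k))^q$. Write $\Delta p_i=p_{i+1}-p_i$. If $i,\dots,i+q$ belong to $I_k$, the equation gives $\Delta^qp_i=2^{-kq}p_i^{(q)}$, and so $|\Delta^qp_i|\le(q/(25n_k))^q$. If $i$ is the first index of a group and $0\le m<n_k$, Newton's formula reads
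$$p_{i+m}-\sum_{l<q}\binom ml\Delta^lp_i=\sum_{l=0}^{m-q}\binom{m-1-l}{q-1}\Delta^qp_{i+l}.$$
The coefficients on the right add up to $\binom mq\le(en_k/q)^q$. The right-hand side is thus at most $(e/25)^q\le e^{-2q}$ in modulus. Since $w_i\le e^q$ on $I_k$, this proves \eqref{close}.

\emph{Step 4. Transfer to $L^2(\rr^d)$.} For each $k$, choose an orthonormal basis of $W_k$ and complete it to an orthonormal basis of $\cc^{I_k}$. We give the weight $h_k$ to the vectors in $W_k$, and the weight $2^k$ to the others. We list all these vectors as $e_1,e_2,\dots$ by non-decreasing weight. The number of vectors of weight at most $x$ does not exceed
$$100\vartheta\sum_{h_k\le x}h_k+100\vartheta\sum_{2^k\le x}2^k\le600\vartheta x.$$
Hence $2m\le2^k$ if $e_m\in\cc^{I_k}$, and $m\le600\vartheta h_k$ if $e_m\in W_k$.

When $e_m\in\cc^{I_k}$, we set $L_m=2^k$ and take $f_m$ from \eqref{witness}, with $L=2^k$ and $M=h_k/2$. Let $(\phi_m)$ be given by Lemma~\ref{ortho}, and let $U:\ell^2\to\mathcal H$ be the unitary map with $Ue_m=\phi_m$. By the choice of $\vartheta$,
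\begin{equation}\label{small}
e_m\in W_k\quad\Longrightarrow\quad\|\phi_m\|_{\Lo}\le e^{(600C_1\vartheta-1/4)h_k}\le e^{-2q_k}.
\end{equation}
Let $S(t)=U\Sigma(t)U^{-1}$. By \eqref{decay}, we have
$$|\langle S(t)g,\phi_m\rangle|\le L_m^{1/2}e^{-ct^\kappa L_m/2}\|g\|\le Ct^{-\kappa/2}e^{-ct^\kappa L_m/4}\|g\|.$$
This is \eqref{coef}, so $S$ extends to a semigroup in $\mathscr C_\kappa$. Let $g_b=Uz^b(0)$. We split $z^b(t)|_{I_k}$ along $W_k$ and its orthogonal complement. By \eqref{close}, \eqref{small} and the Cauchy-Schwarz inequality,
$$\|S(t)g_b\|_{\Lo}\le\sum_k\big(2^ke^{q_k}e^{-2q_k}+2^{k/2}e^{-q_k}\big).$$
This bound is finite by \eqref{scales}, and it does not depend on $t$ or $b$. By \eqref{large}, $\|S(T)g_b\|\to+\infty$ for every $T$. Thus (b) fails, and the three assertions are equivalent.

\subsection{The self-adjoint case}
We use the model $F(z)\mapsto F(e^{-t}z)$ on holomorphic functions, an idea which comes from Koenig's work on the half-heat and Grushin equations \cite{Koe}.

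Assume that $\liminf h(L)/L>0$. Choose $C\ge2$ such that $L_m=Cm$ satisfies $h(L_m)>2(C_1+2)m$ for all $m\ge1$. By \eqref{witness} and Lemma~\ref{ortho} with $\kappa=1$, we obtain $\|\phi_m\|_{\Lo}\le4^{-m}$. We identify $\mathcal H$ with the Hardy space of the unit disc, $\phi_m$ corresponding to $z^{m-1}$. Set
$$\varphi(z)=\frac{1-2z}{2-z},\qquad JF(z)=\frac{\sqrt3}{2-z}F(\varphi(z)),\qquad D_tF(z)=F(e^{-t}z).$$
The operator $J$ is a unitary involution, so $S(t)=JD_tJ$ is a self-adjoint contraction semigroup.

Let $0<t\le1$. We have $|\varphi(z)|^2-1=3(|z|^2-1)/|2-z|^2$, so that $|\varphi(z)|\le e^{t/2}$ for $|z|\le e^{ct}$ and $c$ small. The Cauchy-Schwarz inequality gives $|D_tF(w)|\le(1-e^{-t})^{-1/2}\|F\|$ for $|w|\le e^{t/2}$. Hence $|S(t)g(z)|\le Ct^{-1/2}\|g\|$ for $|z|\le e^{ct}$, and Cauchy's inequalities give \eqref{coef}. Thus $S$ extends to a self-adjoint semigroup in $\mathscr C_1$.

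For $b>0$, let $g_b=J(e^{-bz})$, so that
$$S(t)g_b(z)=\frac{\sqrt3}{2-z}\exp\big(-be^{-t}\varphi(z)\big).$$
Since $\operatorname{Re}\varphi\ge0$ for $|z|\le\frac12$, this function is bounded by $2$ on that disc. Therefore $|\langle S(t)g_b,\phi_m\rangle|\le2^m$, and $\|S(t)g_b\|_{\Lo}\le1$ for all $t$ and $b$. However, $\|S(T)g_b\|=\|\exp(-be^{-T}z)\|\ge be^{-T}$. Observability fails for every $T$, and Theorem~\ref{control} is proved.\qed

\subsection{Proof of Corollary~\ref{dini}}
Fix $A\ge\max(A_0,K)$, with $K$ from Theorem~\ref{classical}. If \eqref{test} holds, the monotonicity of $\varrho$ gives $\varrho(s)\le Cs^{\delta^*}$ for $s\ge1$. We apply Theorem~\ref{classical}(i) with $r=1+\varrho(KAL^\nu)\le CL^{1-\mu}$. Then $\Psi(Kr)\le CrL^\mu$, so that
$$\frac{h(L)}L\le C\,\frac{\varrho(s)}{s^{\delta^*}},\qquad s=KAL^\nu,$$
and (c) follows from \eqref{test}.

Conversely, let $\omega$ be the set of Lemma~\ref{holes}. We have $\Psi(r)\ge ArL^\mu$ and $\mu+\nu\ge1$. Theorem~\ref{classical}(ii) therefore gives, for large $L$,
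$$\frac{h(L)}L\ge c\min\Big(1,\frac{\varrho(s)}{s^{\delta^*}}\Big),\qquad s=\frac{AL^\nu}{20K}.$$
If \eqref{test} fails, we take $L=2^k$ and sum the $1/\kappa$-th powers to see that (c) fails. For $\varrho(s)=R\langle s\rangle^{\delta^*}$, we get $\liminf h(L)/L>0$. Theorem~\ref{control} completes the proof.\qed

\section{Appendix}\label{appendix}

\subsection{Bernstein type estimates}
Let $\|f\|=1$ and $1\le|\beta|=k\le q$. H\"older's inequality, applied to $f$ and to $\widehat f$, gives
\begin{equation}\label{holder}
\|\jx^kf\|\le\|\jx^qf\|^{k/q},\qquad\|\partial^\beta f\|\le\prod_{j=1}^d\|\partial_j^qf\|^{\beta_j/q}.
\end{equation}

\begin{lemma}\label{bernstein}
If $\|f\|=1$ and $[f]_A\le e^L$ with $L\ge1$, then for $|\beta|=k$,
$$\|\jx^kf\|\le\big(eA(k+L)^\nu\big)^k,\qquad\|\partial^\beta f\|\le\big(eA(k+L)^\mu\big)^k.$$
\end{lemma}

\begin{proof}
For $k\ge1$, use \eqref{holder} with $q=\max(k,\lceil L\rceil)\le k+L$, and $q!\le q^q$.
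\end{proof}

\subsection{Gelfand-Shilov regularity}
The first lemma is a quantitative form of an argument of Chung, Chung and Kim \cite{CCK}.

\begin{lemma}\label{mixed}
Let $X,Y\ge1$. If $\|x^\alpha u\|\le X^{|\alpha|}\alpha!^\nu$ and $\|\partial^\beta u\|\le Y^{|\beta|}\beta!^\mu$ for all $\alpha$ and $\beta$, then
$$\|x^\alpha\partial^\beta u\|\le(2^{1+\nu}X)^{|\alpha|}(2^{1+\mu}Y)^{|\beta|}\alpha!^\nu\beta!^\mu.$$
\end{lemma}

\begin{proof}
The assumptions imply that $u\in\mathscr S(\rr^d)$. We integrate by parts and use $\eta!\le\eta!^{\mu+\nu}$:
\begin{align*}
\|x^\alpha\partial^\beta u\|^2&\le\sum_{\eta\le\beta,\ \eta\le2\alpha}\binom\beta\eta\binom{2\alpha}\eta\eta!\,\|x^{2\alpha-\eta}u\|\,\|\partial^{2\beta-\eta}u\|\\
&\le2^{2|\alpha|+|\beta|}X^{2|\alpha|}Y^{2|\beta|}(2\alpha)!^\nu(2\beta)!^\mu.
\end{align*}
We conclude with $(2\alpha)!\le4^{|\alpha|}\alpha!^2$.
\end{proof}

\begin{lemma}\label{window}
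There exist $A_0=A_0(d,\mu,\nu)\ge1$ and smooth functions $0\le\chi_\lambda\le1$, $\lambda\ge1$, with the following properties. We have $\chi_\lambda\ge1-e^{-\lambda}$ on $B(0,\lambda^\nu)$. If $b\ge1$ and $\|\partial^\beta g\|\le(b(|\beta|+\lambda)^\mu)^{|\beta|}$ for all $\beta$, then
$$[\chi_\lambda(\cdot/b)\,g]_{A_0b}\le e^{A_0\lambda}.$$
In particular, the functions with $[f]_{A_0}<+\infty$ are dense in $L^2(\rr^d)$.
\end{lemma}

\begin{proof}
The space $S^\mu_\nu$ is non-trivial when $\mu,\nu>0$ and $\mu+\nu\ge1$ \cite[Chapter IV, \S8]{GS}. The squared modulus of a suitable element is a function $\Phi\ge0$ of integral $1$ with
$$|\partial^\alpha\Phi(y)|\le C^{1+|\alpha|}|\alpha|!^\mu e^{-|y|^{1/\nu}/C}.$$
Choose $R$ such that $\int_{|y|\ge R\lambda^\nu}\Phi\le e^{-\lambda}$ for all $\lambda\ge1$, and set $\chi_\lambda=\un_{B(0,(1+R)\lambda^\nu)}*\Phi$. The first property is then clear. Since $\lambda^p\le e^\lambda p!$,
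$$\jx^p|\partial^\alpha\chi_\lambda(x)|\le\int\big(\langle y\rangle+(1+R)\lambda^\nu\big)^p|\partial^\alpha\Phi(y)|\,dy\le C^{1+p+|\alpha|}e^{\nu\lambda}p!^\nu|\alpha|!^\mu.$$
We also have $\jx\le b\langle x/b\rangle$ and $\|\partial^\beta g\|\le e^\lambda(eb)^{|\beta|}|\beta|!^\mu$. The second property follows from the Leibniz formula. Finally, if $\|g\|\le1$ and $\widehat g$ has compact support, then $[\chi_\lambda g]_{A_0}<+\infty$ for large $\lambda$, and $\chi_\lambda g\to g$.
\end{proof}

\subsection{Quasi-analytic estimates}
The next lemma is a variant of \cite[Theorem B]{NSV} for irregular sequences. The use of Lagrange interpolation is taken from \cite{NSV}. The gradual spreading of the set where the function is small is in the spirit of Borichev, Nazarov and Sodin \cite{BNS}.

\begin{lemma}\label{remez}
Let $\phi\in C^N([0,1])$ satisfy $\sup|\phi|\ge1$ and $\sup|\phi^{(q)}|\le\sigma_q^{-q}$ for $1\le q\le N$, where $\sigma_q\ge0$ and $0^{-q}=+\infty$. Assume that $\sum_{k=1}^N\max_{k\le q\le N}\sigma_q\ge3000$. If $E\subset[0,1]$ and $|E|\ge\gamma>0$, then $\sup_E|\phi|\ge(\gamma/100)^N$.
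\end{lemma}

\begin{proof}
Let $J\subset[0,1]$ be an interval with $|J|\le q\sigma_q/(8e)$, and let $F\subset J$ have positive measure. We interpolate $\phi$ at $q$ points of $\overline F$ whose gaps are at least $|F|/(q-1)$. The sum of the moduli of the Lagrange polynomials on $J$ is at most $(2(q-1)|J|/|F|)^{q-1}/(q-1)!$, and the remainder is at most $|J|^q\sigma_q^{-q}/q!$. Hence
\begin{equation}\label{lagrange}
\sup_J|\phi|\le\Big(\frac{2e|J|}{|F|}\Big)^q\sup_F|\phi|+8^{-q}.
\end{equation}

For $8^j\le N$, let $b_j$ be the maximum of $q\sigma_q/(32e)$ over $8^j\le q<8^{j+1}$, $q\le N$, attained at $q_j$. The sum in the statement is at most $256e\sum_jb_j$, so $\sum_jb_j>4$. We restrict $j$ to a parity for which the sum exceeds $2$. Among these indexes, we keep those for which $b_j>0$ and $2^jb_j\ge2^ib_i$ for all $i<j$. A discarded $b_j>0$ is at most $2^{i-j}b_i$, where $i$ is the preceding kept index. The sum of the kept $b_j$ therefore exceeds $1$. For kept indexes $i<j$, we have
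$$j-i\ge2,\qquad b_i\le2^{j-i}b_j,\qquad q_j\ge8^{j-i-1}q_i.$$

Suppose that $\sup_E|\phi|<(\gamma/100)^N$. Going down through the kept indexes, we construct intervals $I_j\subset[0,1]$ such that
$$\sup_{I_j}|\phi|\le4^{-q_j},\qquad|I_j|\ge\min\Big(1,\sum_{l\ge j,\ l\text{ kept}}b_l\Big).$$
For the largest $j$, we choose an interval $I_j$ of length $\min(1,b_j)$ with $|E\cap I_j|\ge\gamma|I_j|/2$. Since $32e<100$, \eqref{lagrange} gives $\sup_{I_j}|\phi|\le2\cdot8^{-q_j}\le4^{-q_j}$.

If $i$ is the kept index preceding $j$, let $I_i$ be the $b_i$-neighborhood of $I_j$ in $[0,1]$. It has the required length. If $I_j=[0,1]$, there is nothing more to check. Otherwise $|I_j|\ge b_j$. For $x\in I_i$, the interval $J=[x-2b_i,x+2b_i]\cap[0,1]$ then meets $I_j$ in a set of length at least $2^{i-j}b_i$. By \eqref{lagrange},
$$|\phi(x)|\le(8e\,2^{j-i})^{q_i}4^{-q_j}+8^{-q_i}\le2\cdot8^{-q_i}\le4^{-q_i},$$
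because $64e\,2^m\le4^{8^{m-1}}$ for $m\ge2$. The last interval constructed is $[0,1]$, which contradicts $\sup|\phi|\ge1$.
\end{proof}

We pass to higher dimensions and to $L^2$-norms as in \cite[Section 5.3]{Mar}.

\begin{lemma}\label{remezball}
Let $B=B(0,1)$. There exists $K_1=K_1(d)$ with the following property. Let $\phi\in C^\infty(\overline B)$, $\|\phi\|_{L^2(B)}=1$ and $\sigma_1,\dots,\sigma_N\in[0,1]$. Assume that $\|\partial^\beta\phi\|_{L^2(B)}\le\sigma_q^{-q}$ for $1\le q\le N$ and $|\beta|\le q$, and that $\sum_{k=1}^N\max_{k\le q\le N}\sigma_q\ge K_1$. If $E\subset B$ and $|E|\ge\gamma|B|>0$, then
$$\|\phi\|^2_{L^2(E)}\ge\Big(\frac\gamma{200d}\Big)^{2N-1}.$$
\end{lemma}

\begin{proof}
We replace $\sigma_q$ by $0$ when $q\le2d$ or $\sigma_q<2^{-q}$. The part $k>2d$ of the sum is still at least $K_1-2d-1$. For the remaining $q$ and $|\alpha|=q-d$, the embedding $W^{d,2}(B)\subset L^\infty(B)$ gives
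$$\sup_B|\partial^\alpha\phi|\le C\sigma_q^{-q}\le C2^{qd}\sigma_q^{-(q-d)}\le C(4^d/\sigma_q)^{q-d},\qquad C=C(d).$$
The set $E'=\{x\in E:|\phi(x)|^2\le2\|\phi\|^2_{L^2(E)}/|E|\}$ has measure at least $\gamma|B|/2$. Let $x_0$ be a maximum point of $|\phi|$ on $\overline B$. Polar coordinates centered at $x_0$ provide a segment $[x_0,x_0+v]\subset\overline B$ such that $\{s\in[0,1]:x_0+sv\in E'\}$ has measure at least $\gamma/(2d)$. The function $g(s)=|B|^{1/2}\phi(x_0+sv)$ satisfies $|g(0)|\ge1$ and $|g^{(q-d)}|\le(C'/\sigma_q)^{q-d}$, with $C'=C'(d)$. For $K_1$ large, Lemma~\ref{remez} applies to $g$, with $N-d$ in place of $N$. It yields
$$\frac2\gamma\|\phi\|^2_{L^2(E)}\ge|B|\sup_{E'}|\phi|^2\ge\Big(\frac\gamma{200d}\Big)^{2N-2}.\qedhere$$
\end{proof}

The test functions for the lower bounds are built from the classical iterated convolutions of \cite[Sections 1.3 and 1.4]{Hor}. For $0<\gamma\le\frac12$, let
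$$\omega_\gamma=\{x\in\rr^d:\ \operatorname{dist}(x_1,\pi+2\pi\mathbb Z)\le3\pi\gamma/2\}.$$

\begin{lemma}\label{bump}
There exists $c_d>0$ with the following property. Let $n\ge1$, and let $(a_k)_{k\ge1}$ be positive and non-increasing, with $a_1+\dots+a_n\le c_d$. Then there is a smooth function $\psi$ such that, for all $\beta\in\nn^d$ and $0<\gamma\le\frac12$,
\begin{gather*}
\|\partial^\beta\psi\|\le a_{|\beta|}^{-|\beta|},\qquad\|\psi\|_{L^2(B(0,1))}\ge c_d,\\
\|\psi\|_{L^2(\rr^d\setminus B(0,1))}\le e^{-n},\qquad\|\psi\|_{L^2(\omega_\gamma)}\le\gamma^{2n}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\zeta$ be the probability density proportional to $\prod_j(\sin(bx_j)/(bx_j))^{2n}$. Its spectrum lies in $[-2bn,2bn]^d$. For $y\ge1$, the integral of $(\sin s/s)^{2n}$ over $\{|s|\ge y\}$ is at most $2y^{-n}$, while its integral over $\rr$ is at least $2^{1-n}$. We can thus choose $b=b(d)$ so that $\zeta$ has mass at most $e^{-4n}$ outside $B(0,\frac1{16})$.

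Let $m_k$ be the uniform probability density on $[-a_k,a_k]^d$, and set
$$\psi_0=\un_{B(0,1/4)}*m_1*\dots*m_n*\zeta.$$
If $\sqrt d\,c_d\le\frac1{16}$, then $\psi_0\ge\frac12$ on $B(0,\frac18)$, and the norm of $\psi_0$ outside $B(0,\frac38)$ is at most $e^{-4n}$. Let $|\beta|=q$. We have $\min(q,n)a_q\le c_d$, and we require $(2b+2)c_d\le1$. We put one derivative on each of $m_1,\dots,m_{\min(q,n)}$, at the cost $1/a_k\le1/a_q$. Each remaining derivative costs $2bn\le1/a_q$, by the bound on the spectrum. Hence $\|\partial^\beta\psi_0\|\le a_q^{-q}$.

With $s=\cos^2(x_1/2)$, consider the trigonometric polynomial of degree at most $2n$
$$Q(x)=\sum_{k=n}^{2n}\binom{2n}ks^k(1-s)^{2n-k}\in[0,1].$$
It satisfies $Q\le(4s)^n$ and $1-Q\le(4(1-s))^n$. In particular, $1-Q\le e^{-n}$ on $B(0,\frac38)$, and so $\|(1-Q)\psi_0\|\le2e^{-n}$. Using the spectrum and $n^qe^{-n}\le q^q$, we get
$$\|\partial^\beta((1-Q)\psi_0)\|\le2e^{-n}((2b+2)n)^q\le2\big((2b+2)\min(q,n)\big)^q\le2a_q^{-q}.$$
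The function $\psi=Q\psi_0/3$ therefore has the first three properties, for $c_d$ small. The last one holds because $\omega_\gamma$ does not meet $B(0,\frac38)$ and $4s\le e^4\gamma^2$ on $\omega_\gamma$.
\end{proof}

\subsection{Thick sets with large holes}

\begin{lemma}\label{holes}
Let $\varrho:[0,+\infty)\to(0,+\infty)$ be non-decreasing. There is a set $\omega$, thick with respect to $\varrho(|x|)$, such that for all $X\ge5$, the set $B(0,X)\setminus\omega$ contains a ball of radius $\frac14\min(\varrho(X/20),X/20)$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $B_j$ be the ball with center $(4^{j+1},0,\dots,0)$ and radius $s_j=\frac14\min(\varrho(4^j),4^j)$. Set $\omega=\rr^d\setminus\bigcup_jB_j$. The required ball is found inside $B_j$, where $5\cdot4^j\le X<20\cdot4^j$.

The concentric balls $3B_j$ are disjoint, and $3B_j\subset\{|x|\ge4^j\}$. Suppose that $B=B(x,\varrho(|x|))$ meets $B_j$. Its radius is at least $4s_j$ if $x\in3B_j$, and at least $2s_j$ otherwise. In both cases, $B$ contains a point $y$ of the boundary of $2B_j$. The set $B\cap B(y,s_j)$ lies in $\omega\cap3B_j$ and contains a ball of radius $s_j/2$. Summing over $j$, we obtain $|B\cap\omega|\ge2^{-d}|B\setminus\omega|$.
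\end{proof}

\end{document}
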